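\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lm}{\mathsf{m}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\lmin}{lmin}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\LMIN}{LMIN}
\DeclareMathOperator{\ATOP}{ATOP}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\GAP}{GAP}
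\DeclareMathOperator{\type}{type}

\title[23-1-4-Avoiding Permutations and Inversion Sequences]{Equidistributions Between 23-1-4-Avoiding Permutations and Inversion Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Permutations avoiding the vincular pattern 23-1-4 and inversion sequences avoiding 110 are both counted by the powered Catalan numbers.
We prove the conjecture of Lin and Fu that four classical statistics have the same joint distribution on these two families, in a stronger form where two of the statistics are set-valued.
We also prove an equidistribution with 12-0-avoiding inversion sequences that involves the last entry, and we give a continued fraction for the four statistics.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Permutations and inversion sequences of length $n$ are equally numerous, and many natural statistics on one side have counterparts on the other; see Baril and Vajnovszki \cite{BV} for a bijection that carries several at once.
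Such bijections seldom respect pattern avoidance, so equidistributions between pattern-avoiding families usually need arguments of their own.
This paper concerns the vincular patterns of Babson and Steingr\'{\i}msson \cite{BSt}, in which some entries must be adjacent, and pattern-avoiding inversion sequences, whose study began with Mansour and Shattuck \cite{MS} and Corteel, Martinez, Savage, and Weselcouch \cite{CMSW}.

In 2010, Callan \cite{Callan} showed that the 1-23-4-avoiding permutations are counted by $1,2,6,23,105,549,\dots$, now called the powered Catalan numbers.
The same numbers count the inversion sequences avoiding 110, as well as those avoiding 101 \cite{CMSW}.
The conjecture that they also count the 23-1-4-avoiding permutations appears in a 2015 paper of Baxter and Shattuck \cite{BSh}, and in 2019 Beaton, Bouvel, Guerrini, and Rinaldi \cite{BBGR} refined it by the number of right-to-left minima.
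In 2021, Lin and Fu \cite[Conjecture 4.2]{LF} went further and conjectured the equidistribution
\begin{equation}\label{eq:LF}
(\rmin,\lmin,\rmax,\asc)\text{ on }\PP_n\quad\sim\quad(\zero,\max,\rmin,\rep)\text{ on }\I_n(110),
\end{equation}
where $\PP_n$ is the set of 23-1-4-avoiding permutations of length $n$ and the statistics are defined in Section~\ref{sec:prelim}.
In December 2026, Beaton and Britt \cite{BB} proved the two earlier conjectures with a bijection that preserves five statistics: $\rmin$, $\lmin$, $\asc$, the first entry, and the smallest ascent top.
Their bijection does not handle $\rmax$, and they left \eqref{eq:LF} open.

Our main result proves \eqref{eq:LF}, with $\lmin$ and $\asc$ replaced by the full sets of left-to-right minima and of ascent tops.

\begin{theorem}\label{thm:main}
For $n\geq1$, the quadruple $(\rmin,\LMIN,\rmax,\ATOP)$ on $\PP_n$ has the same distribution as $(\zero,\MAX,\rmin,\GAP)$ on $\I_n(110)$.
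\end{theorem}

Taking cardinalities gives \eqref{eq:LF}.
The first entry of $\pi$ is the largest element of $\LMIN(\pi)$, so Theorem~\ref{thm:main} also contains the five-statistic equidistribution between $\PP_n$ and $\I_n(110)$ obtained in \cite{BB}.

Lin and Fu also proposed a refinement by the last entry \cite[Conjecture 4.3]{LF}.
In that direction we prove the following, where $n-\pi_n$ is the last entry of the usual inversion sequence of $\pi$.

\begin{theorem}\label{thm:last}
For $n\geq1$, the pair $(n-\pi_n,\rmax(\pi))$ on $\PP_n$ has the same distribution as $(e_n,\rmin(e))$ on $\I_n(12\text{-}0)$.
\end{theorem}

Our starting point is the method of Hong and Li \cite{HL} for Wilf equivalences of inversion sequences.
They merge the two lowest values, describe the fibers of this map by pattern-avoiding binary words, and refine the count until it can be carried through an induction.
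For the pattern 110, this map already appears in \cite{CMSW,BBGR}, and it is used in \cite{BB}.
We record the first and last letters of the binary word, which turns the fibers into three linear operators.
The main new point is that these operators obey a product rule that matches the splitting of a permutation at its smallest entry.
That splitting is taken from \cite{BB}, and writing a refined count as a product of operators is in the spirit of the matrix ansatz \cite{DEHP}.
None of our proofs depends on the cited results.

Section~\ref{sec:prelim} fixes the notation and defines the operators.
Section~\ref{sec:equi} proves Theorem~\ref{thm:main} by a refined induction, and Theorem~\ref{thm:last} by a characterization of 12-0-avoidance.
Section~\ref{sec:enum} derives a recurrence and a continued fraction for the distribution in \eqref{eq:LF}.

\section{Preliminaries}\label{sec:prelim}
Write $[n]=\{1,\dots,n\}$.
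A sequence $\pi$ of distinct integers \emph{avoids} 23-1-4 if there are no indices $i+1<j<k$ with $\pi_j<\pi_i<\pi_{i+1}<\pi_k$.
Let $\PP_n$ be the set of permutations of $[n]$ with this property, and let $\PP=\bigcup_{n\geq0}\PP_n$, which includes the empty permutation.

An entry is a \emph{right-to-left minimum} if it is strictly smaller than all later entries.
Right-to-left maxima and left-to-right minima are defined in the same way, and the numbers of such entries are denoted by $\rmin$, $\rmax$, and $\lmin$.
For a permutation $\pi$, let $\LMIN(\pi)$ be the set of values of its left-to-right minima.
Let $\ATOP(\pi)=\{\pi_{i+1}\mid\pi_i<\pi_{i+1}\}$ be the set of its \emph{ascent tops}, and let $\asc(\pi)=|\ATOP(\pi)|$.
We write $\rmax_j(\pi)$ for the number of right-to-left maxima with value greater than $j$.

An \emph{inversion sequence} is an integer sequence $e=e_1\cdots e_n$ with $0\leq e_i<i$ for each $i$.
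It belongs to $\I_n(110)$ if there are no $i<j<k$ with $e_i=e_j>e_k$, and to $\I_n(101)$ if there are no $i<j<k$ with $e_i=e_k>e_j$.
It belongs to $\I_n(12\text{-}0)$ if there are no $i+1<k$ with $e_k<e_i<e_{i+1}$.
Let $\zero(e)$ be the number of zeros of $e$, and set
\[ \MAX(e)=\{i\in[n]\mid e_i=i-1\},\qquad \GAP(e)=\{i\in[n]\mid i-1\text{ is not an entry of }e\}. \]
Their cardinalities are denoted by $\max(e)$ and $\rep(e)$.
Thus $\rep(e)$ is $n$ minus the number of distinct entries.

Unless it is called binary, a \emph{word} is a word over the alphabet $\{\la,\lm,\lo\}$.
The empty word is $\eps$.

\begin{definition}
The \emph{type} of a permutation $\pi$ of $[n]$ is the word of length $n$ whose $i$-th letter is $\lm$ if $i\in\LMIN(\pi)$, is $\la$ if $i\in\ATOP(\pi)$, and is $\lo$ otherwise.
The type of an inversion sequence is defined in the same way, with $\MAX$ and $\GAP$ in place of $\LMIN$ and $\ATOP$.
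\end{definition}

In both cases the two sets are disjoint, and a nonempty type begins with $\lm$.
For example, the permutations of type $\lm\lo\la\la$ are 1324, 1423, and 1342, and the inversion sequences of this type are 0010, 0001, and 0011.

If a word $v$ contains $\lm$, let $\overline v$ be obtained by changing its last $\lm$ to $\la$ and every other $\lm$ to $\lo$.
Set $\overline\eps=\eps$.
For a word $s$ over $\{\la,\lo\}$, let $\B(s)$ be the set of words $v$ that contain $\lm$ and satisfy $\overline v=s$.

A set $J$ of positions splits a word $v$ into three subwords:
\begin{itemize}
\item $v_J$ consists of the letters at positions in $J$;
\item $v'_J$ consists of the remaining letters before position $\max J$;
\item $v''_J$ consists of the letters after position $\max J$.
\end{itemize}
Here $\max\emptyset=0$, so $v''_\emptyset=v$.
We call $J$ \emph{admissible} for $v$ if $v_J$ does not contain $\lm$.

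Finally, let $q$ be an indeterminate, and put
\[ p=q-1,\qquad \kappa=\frac{1+py}{1-y}=1+qy+qy^2+\cdots,\qquad \theta=y\kappa\frac{d}{dy}. \]
Then $\theta$ is a derivation of $\Q[q][[y]]$.
We define two triples of linear operators on this ring:
\begin{align*}
U_\la f&=\frac{f-f(0)}{y}, & U_\lm f&=\kappa f+pf(0), & U_\lo f&=(\theta+p)\big(f-f(0)\big),\\
D_\la f&=0, & D_\lm f&=\kappa f, & D_\lo f&=\theta f.
\end{align*}
For a word $v=v_1\cdots v_\ell$, let $D_v=D_{v_\ell}\cdots D_{v_1}$, and let $\Lambda_v(f)$ be the constant term of $U_{v_\ell}\cdots U_{v_1}f$.
Thus $\Lambda_\eps(f)=f(0)$, and $\Lambda_{cv}(f)=\Lambda_v(U_cf)$ for every letter $c$.
Since $\Lambda_v(f)$ depends only on $f$ modulo $y^{\ell+1}$, we may apply $\Lambda_v$ to a power series term by term.

\section{Equidistributions for 23-1-4-avoiding permutations}\label{sec:equi}
We begin with three lemmas that are used in the proofs of both theorems.
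The first is the decomposition of Beaton and Britt \cite{BB}, stated in terms of types.

Write a permutation of $[n]$, where $n\geq1$, as $\pi=L\,1\,R$.
Let $\sigma$ and $\rho$ be the permutations order isomorphic to $L$ and $R$, and let $K=\{i\in[n-1]\mid i+1\text{ is an entry of }R\}$.
The triple $(\sigma,\rho,K)$ determines $\pi$, and every triple with $K\subseteq[n-1]$, $|\rho|=|K|$, and $|\sigma|=n-1-|K|$ occurs.

\begin{lemma}\label{lem:split}
With this notation, let $\type(\pi)=\lm v$.
\begin{enumerate}
\item We have $v_K=\overline{\type(\rho)}$ and $v'_Kv''_K=\type(\sigma)$.
\item We have $\pi\in\PP$ if and only if $\sigma,\rho\in\PP$ and $v'_K$ does not contain $\la$.
\item If $R$ is empty, the right-to-left maxima of $\pi$ are $1$ and those of $L$.
Otherwise they are those of $R$, together with those of $L$ that exceed every entry of $R$.
In both cases $\rmin(\pi)=\rmin(\rho)+1$.
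\end{enumerate}
\end{lemma}
\begin{proof}
An entry of $L$ is a left-to-right minimum or an ascent top of $\pi$ exactly when it is one of $L$.
No entry of $R$ is a left-to-right minimum of $\pi$.
The ascent tops of $\pi$ lying in $R$ are the ascent tops of $R$ and the first entry of $R$, which is the largest left-to-right minimum of $R$.
This proves (1), and (3) is immediate from the definitions.

The condition on $v'_K$ in (2) says that every ascent top of $L$ exceeds every entry of $R$.
If it fails, then an ascent of $L$, the entry $1$, and an entry of $R$ form a copy of 23-1-4.
A copy in $L$ or in $R$ is also a copy in $\pi$, so the conditions are necessary.
Conversely, suppose that they hold and that $\pi$ contains a copy.
The adjacent pair of this copy does not involve $1$.
If the pair lies in $R$, so does the whole copy.
If the pair lies in $L$, then the last entry of the copy exceeds an ascent top of $L$, so the whole copy lies in $L$.
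Both cases are impossible.
\end{proof}

The next lemma is the product rule that corresponds to this decomposition.

\begin{lemma}\label{lem:product}
For every word $v$ and all power series $f$ and $g$,
\[ \Lambda_v(fg)=\sum_{J}\Lambda_{v_J}(f)\,\Lambda_{v''_J}\big(D_{v'_J}g\big), \]
where $J$ ranges over the sets that are admissible for $v$.
\end{lemma}
\begin{proof}
We use induction on $|v|$.
If $f=1$, then only $J=\emptyset$ contributes because $U_\la1=U_\lo1=0$, and the identity holds.
By linearity we may now assume $f(0)=0$, so that $J=\emptyset$ contributes nothing.
If $v=\eps$, both sides vanish.
Otherwise write $v=cu$ for a letter $c$.
Since $f(0)=0$ and $\theta$ is a derivation,
\[ U_c(fg)=\begin{cases} f\cdot D_cg & \text{if }c=\lm,\\ f\cdot D_cg+(U_cf)\cdot g & \text{if }c\in\{\la,\lo\}.\end{cases} \]
Apply $\Lambda_u$ and expand each product by the inductive hypothesis.
The product $f\cdot D_cg$ gives the terms with $1\notin J$, and the product $(U_cf)\cdot g$ gives the terms with $1\in J$.
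\end{proof}

From $\theta y=y\kappa$ and $\kappa+p=q/(1-y)$, we obtain
\begin{equation}\label{eq:basic}
\theta(yg)=y(D_\lo+D_\lm)g,\qquad U_\lo(yg)=y(U_\lo+U_\lm)g,\qquad (\theta+p)y=\kappa-1.
\end{equation}
Iterating the first identity gives
\begin{equation}\label{eq:lower}
y\sum_{|w|=b}D_w1=\theta^by\qquad(b\geq0).
\end{equation}
The second identity controls the passage from $\type(\rho)$ to $\overline{\type(\rho)}$.
The resulting lemma plays the part of the auxiliary bijection on trees in \cite[Section 4]{BB}.

\begin{lemma}\label{lem:bar}
For every word $s$ over $\{\la,\lo\}$ and every power series $g$,
\[ \sum_{v\in\B(s)}\Lambda_v(g)=\Lambda_s\big(U_\lo(yg)\big). \]
\end{lemma}
\begin{proof}
Let $h=(U_\lo+U_\lm)g$, so that the right side is $\Lambda_s(yh)$ by \eqref{eq:basic}.
We use induction on $|s|$.
Both sides vanish when $s=\eps$.

If $s=\lo u$, then $\B(s)$ consists of the words $\lo v$ and $\lm v$ with $v\in\B(u)$.
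The left side is therefore
\[ \sum_{v\in\B(u)}\Lambda_v(h)=\Lambda_u\big(U_\lo(yh)\big)=\Lambda_s(yh). \]
If $s=\la u$, then $\B(s)$ consists of $\lm u$ and the words $\la v$ with $v\in\B(u)$.
We have $U_\lo(yU_\la g)=U_\lo(g-g(0))=U_\lo g$, so the left side is
\[ \Lambda_u(U_\lm g)+\Lambda_u(U_\lo g)=\Lambda_u(h)=\Lambda_s(yh).\qedhere \]
\end{proof}

\subsection{Equidistribution by refined induction}
We first show that the operators $U_c$ count inversion sequences.
The proof merges the values 0 and 1 as in \cite{HL}.

\begin{theorem}\label{thm:inv}
Let $v$ be a word of length $n-1$, and let $k\geq0$.
The sum of $q^{\rmin(e)}$ over all $e\in\I_n(110)$ of type $\lm v$ with $k+1$ zeros equals $q\Lambda_v(y^k)$.
\end{theorem}
\begin{proof}
We use induction on $n$.
For $n=1$, both quantities are $q$ if $k=0$, and $0$ otherwise.

Let $n\geq2$.
For an inversion sequence $e$ of length $n$, define $d_i=\max\{e_{i+1}-1,0\}$ for $i\in[n-1]$, and let $\beta$ be the binary word formed by the zeros and ones of $e_2\cdots e_n$.
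Then $e\mapsto(d,\beta)$ is a bijection onto the pairs consisting of an inversion sequence $d$ of length $n-1$ and a binary word of length $\zero(d)$.
Copies of 110 in $e$ with repeated value at least $2$ correspond to copies in $d$, and those with repeated value $1$ correspond to copies in $\beta$.
Hence $e$ avoids 110 if and only if both $d$ and $\beta$ do.

For $i\geq3$, the $i$-th letter of $\type(e)$ is the $(i-1)$-th letter of $\type(d)$.
So if $\type(d)=\lm u$, then $\type(e)=\lm cu$, where $c=\la$ if $\beta$ has no ones, $c=\lm$ if $\beta$ begins with a one, and $c=\lo$ otherwise.
The right-to-left minima of $e$ with value at least $2$ correspond to the positive right-to-left minima of $d$, and each of $e$ and $d$ has exactly one right-to-left minimum with value $0$.
Therefore $\rmin(e)=\rmin(d)+1$ if $\beta$ ends with a one, and $\rmin(e)=\rmin(d)$ otherwise.
Give $\beta$ weight $q$ in the first case and weight $1$ in the second.

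Suppose $\zero(e)=k+1$ and $\zero(d)=j+1$, so that $\beta$ has $k$ zeros and length $j+1$.
A binary word avoids 110 exactly when no zero follows its second one.
Thus either $j=k-1$ and $\beta=0^k$, or $j\geq k$ and
\[ \beta=0^i\,1\,0^{k-i}\,1^{j-k}\qquad\text{for some }0\leq i\leq k. \]
On the other hand, for $k\geq1$ we have
\begin{equation}\label{eq:matrix}
U_\la y^k=y^{k-1},\quad U_\lm y^k=y^k+q\sum_{j>k}y^j,\quad U_\lo y^k=(k-1+q)y^k+kq\sum_{j>k}y^j,
\end{equation}
while $U_\la1=U_\lo1=0$ and $U_\lm1=q\sum_{j\geq0}y^j$.
Comparing the two lists, the total weight of the words $\beta$ that produce the letter $c$ is $[y^j]U_cy^k$ in every case.
By the inductive hypothesis, the sum in the statement for $v=cu$ is
\[ \sum_{j\geq0}\big([y^j]U_cy^k\big)\,q\Lambda_u(y^j)=q\Lambda_u(U_cy^k)=q\Lambda_v(y^k).\qedhere \]
\end{proof}

By Lemma~\ref{lem:split}, only the large right-to-left maxima of $L$ survive in $\pi$, so an induction on permutations has to carry a threshold.
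For words $w$ and $v$, define
\[ F(w,v)=\sum_{\substack{\pi\in\PP\\ \type(\pi)=wv}}q^{\rmax_{|w|}(\pi)} \]
if $w$ does not contain $\la$, and define $F(w,v)=0$ if it does.

\begin{theorem}\label{thm:threshold}
For all words $w$ and $v$, we have $F(w,v)=\Lambda_v(D_w1)$.
\end{theorem}
\begin{proof}
We use induction on $n=|w|+|v|$.
Both sides equal $1$ when $n=0$, so let $n\geq1$.

For $b\geq0$ and a word $s$ over $\{\la,\lo\}$, let $G(b,s)$ be the sum of $q^{\rmax_b(\rho)}$ over all $\rho\in\PP$ with $\overline{\type(\rho)}=\lo^bs$.
We first claim that
\begin{equation}\label{eq:G}
G(b,s)=\Lambda_s(\theta^b\kappa)\qquad\text{whenever }b+|s|<n.
\end{equation}
A nonempty $\rho$ contributes exactly when its type is a word in $\{\lm,\lo\}^b$ followed by a word in $\B(s)$.
By the inductive hypothesis, Lemma~\ref{lem:bar}, \eqref{eq:lower}, and \eqref{eq:basic}, the nonempty $\rho$ contribute
\[ \sum_{u\in\B(s)}\Lambda_u\big(y^{-1}\theta^by\big)=\Lambda_s\big((\theta+p)\theta^by\big)=\Lambda_s\big(\theta^b(\kappa-1)\big). \]
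The empty permutation contributes $1$ if $b=0$ and $s=\eps$, and $0$ otherwise.
This equals $\Lambda_s(\theta^b1)$, so \eqref{eq:G} follows.

If $w$ contains $\la$, or if $wv$ does not begin with $\lm$, then both sides of the theorem vanish.
Two cases remain.

First suppose $w=\lm u$, where $u$ does not contain $\la$.
Decompose a permutation of type $\lm uv$ as in Lemma~\ref{lem:split}.
The set $K$ of positions of $uv$ consists of a set $I$ admissible for $u$ and a set $J$ admissible for $v$.
Let $u\setminus I$ be the word obtained from $u$ by deleting the positions in $I$.
Then
\[ \overline{\type(\rho)}=\lo^{|I|}v_J,\qquad \type(\sigma)=(u\setminus I)\,v'_J\,v''_J. \]
If $\rho$ is nonempty, then $\overline{\type(\rho)}$ contains $\la$, so $J\neq\emptyset$.
In that case, the letters of $(u\setminus I)v'_J$ correspond to the entries of $L$ below the largest entry of $R$.
If $\rho$ is empty, then $I=J=\emptyset$ and $(u\setminus I)v'_J=u$.
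In both cases, Lemma~\ref{lem:split} shows that $\pi\in\PP$ exactly when $\sigma,\rho\in\PP$ and $(u\setminus I)v'_J$ does not contain $\la$, and that
\[ \rmax_{|w|}(\pi)=\rmax_{|I|}(\rho)+\rmax_{|(u\setminus I)v'_J|}(\sigma). \]
It follows that
\[ F(\lm u,v)=\sum_{I,J}G(|I|,v_J)\,F\big((u\setminus I)v'_J,\,v''_J\big). \]
The sum may be taken over all admissible $I$ and $J$, since $G(b,\eps)=0$ for $b>0$.
Now \eqref{eq:G}, the inductive hypothesis, and Lemma~\ref{lem:product} give
\[ F(\lm u,v)=\sum_{I,J}\Lambda_{v_J}\big(\theta^{|I|}\kappa\big)\,\Lambda_{v''_J}\big(D_{v'_J}D_{u\setminus I}1\big)=\Lambda_v\Big(\sum_I\big(\theta^{|I|}\kappa\big)\big(D_{u\setminus I}1\big)\Big). \]
Here $I$ ranges over the sets of positions of $u$ that hold $\lo$.
As $D_\lo=\theta$ is a derivation and $D_\lm$ is a multiplication operator, the last sum over $I$ is the Leibniz expansion of $D_u(\kappa\cdot1)=D_{\lm u}1$.
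This settles the first case.

Now suppose $w=\eps$ and $v=\lm u$.
The entry $1$ is a right-to-left maximum exactly when $R$ is empty, and such permutations contribute $F(\eps,u)$ to $F(\lm,u)$.
By the first case and the inductive hypothesis,
\[ F(\eps,\lm u)=F(\lm,u)+pF(\eps,u)=\Lambda_u(\kappa+p)=\Lambda_{\lm u}(1).\qedhere \]
\end{proof}

We can now bring in the right-to-left minima.

\begin{theorem}\label{thm:perm}
Let $v$ be a word of length $n-1$, and let $k\geq0$.
The sum of $q^{\rmax(\pi)}$ over all $\pi\in\PP_n$ of type $\lm v$ with $\rmin(\pi)=k+1$ equals $q\Lambda_v(y^k)$.
\end{theorem}
\begin{proof}
We use induction on $k$, for all $v$ at once.
If $k=0$, then $R$ is empty, and the sum is $qF(\eps,v)=q\Lambda_v(1)$ by Theorem~\ref{thm:threshold}.

Let $k\geq1$.
For a word $s$ over $\{\la,\lo\}$, let $H(s)$ be the sum of $q^{\rmax(\rho)}$ over all $\rho\in\PP$ with $\rmin(\rho)=k$ and $\overline{\type(\rho)}=s$.
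We claim that $H(s)=q\Lambda_s(y^k)$.
Both sides vanish if $s=\eps$.
If $s=\la u$, then $\rho$ must have type $\lm u$, so the inductive hypothesis gives $H(s)=q\Lambda_u(y^{k-1})=q\Lambda_s(y^k)$.
If $s=\lo u$, then the possible types of $\rho$ are the words $\lm w$ with $w\in\B(u)$.
The inductive hypothesis and Lemma~\ref{lem:bar} then give
\[ H(s)=q\sum_{w\in\B(u)}\Lambda_w(y^{k-1})=q\Lambda_u(U_\lo y^k)=q\Lambda_s(y^k), \]
which proves the claim.

Since $k\geq1$, the factor $R$ is nonempty.
By Lemma~\ref{lem:split}, Theorem~\ref{thm:threshold}, and Lemma~\ref{lem:product}, the sum in the statement is
\[ \sum_KH(v_K)\,F(v'_K,v''_K)=q\sum_K\Lambda_{v_K}(y^k)\,\Lambda_{v''_K}\big(D_{v'_K}1\big)=q\Lambda_v(y^k), \]
where $K$ ranges over the sets admissible for $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fixing the type is the same as fixing the two set-valued statistics.
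The result follows by comparing coefficients of powers of $q$ in Theorems~\ref{thm:inv} and~\ref{thm:perm}.
\end{proof}

The number of binary words in a fiber does not depend on where the zero of the pattern stands \cite{HL}.
This lets us transfer three of the four statistics to the pattern 101.

\begin{corollary}
For $n\geq1$, the triple $(\rmin,\LMIN,\ATOP)$ on $\PP_n$ has the same distribution as $(\zero,\MAX,\GAP)$ on $\I_n(101)$.
\end{corollary}
\begin{proof}
Repeat the proof of Theorem~\ref{thm:inv} with $q=1$ and with 101 in place of 110.
The words $\beta$ that contain a one are now $0^i1^{j-k+1}0^{k-i}$ for $0\leq i\leq k$.
As before, there are $k+1$ of them and exactly one begins with a one, so the count is unchanged.
\end{proof}

\subsection{Equidistribution by characterization}
To prove Theorem~\ref{thm:last}, we compare the formal power series
\begin{align*}
E&=\sum_{n\geq1}\ \sum_{e\in\I_n(12\text{-}0)}q^{\rmin(e)}\,t^{e_n}\frac{x^{n-1-e_n}}{(n-1-e_n)!},\\
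C&=\sum_{n\geq1}\ \sum_{\pi\in\PP_n}q^{\rmax(\pi)}\,t^{n-\pi_n}\frac{x^{\pi_n-1}}{(\pi_n-1)!}.
\end{align*}
Write $\partial=\partial/\partial x$.
We will show that both series are solutions $X$ of
\begin{equation}\label{eq:ode}
\partial X=\exp(x)\Big(X+q\sum_{j\geq1}t^j\partial^jX\Big).
\end{equation}

\begin{lemma}\label{lem:E}
The series $E$ satisfies \eqref{eq:ode}.
\end{lemma}
\begin{proof}
An inversion sequence avoids 12-0 exactly when the first entry of each ascent is at most every later entry.
The sequences with no ascent consist of zeros, and they contribute $q\exp(x)$ to $E$.

Cut any other sequence $e$ in the middle of its last ascent.
Let $d$ be the first part, let $b$ be the last entry of $d$, and let $h=|d|-1-b$.
By the characterization above, $e$ is a 12-0-avoiding inversion sequence exactly when $d$ is one and the second part is $b+s_0,\dots,b+s_\ell$, where $\ell\geq0$,
\[ h+1\geq s_0\geq\cdots\geq s_\ell\geq0,\qquad\text{and}\qquad s_0\geq1. \]
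Put $j=s_\ell$.
Then $e$ ends in $b+j$, and its exponent of $x$ is $h+1-j+\ell$.
Moreover, $\rmin(e)-\rmin(d)$ is $1$ if $j>0$, and is $0$ if $j=0$.
For given $\ell$ and $0\leq j\leq h+1$, there are $\binom{h+1-j+\ell}{\ell}$ choices of the second part, less one if $j=0$.
We sum over $\ell$ using
\[ \sum_{\ell\geq0}\binom{i+\ell}{\ell}\frac{x^{i+\ell}}{(i+\ell)!}=\exp(x)\frac{x^i}{i!},\qquad \sum_{\ell\geq0}\frac{x^{h+1+\ell}}{(h+1+\ell)!}=\exp(x)\int\exp(-x)\frac{x^h}{h!}, \]
where $\int$ denotes the antiderivative in $x$ that vanishes at $x=0$.
This gives
\[ \exp(-x)E=q+\int\big(1-\exp(-x)\big)E+q\sum_{j\geq1}t^j\partial^{j-1}E, \]
and differentiating yields \eqref{eq:ode}.
\end{proof}

For permutations, we sum the earlier identities over all types.
Define
\[ T=U_\la+U_\lo,\qquad \langle f\rangle=\sum_{s}\Lambda_s(f)\,t^{|s|}, \]
where $s$ ranges over the words over $\{\la,\lo\}$.
Separating the first letter of $s$ shows that
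\begin{equation}\label{eq:shift}
\langle f\rangle=t\langle Tf\rangle\qquad\text{if }f(0)=0.
\end{equation}
Every word either has no $\lm$ or lies in exactly one set $\B(s)$.
Since $g=U_\la(yg)$, Lemma~\ref{lem:bar} gives
\begin{equation}\label{eq:all}
\sum_v\Lambda_v(g)\,t^{|v|}=\langle T(yg)\rangle,
\end{equation}
where $v$ ranges over all words.
From now on, we let all operators act coefficientwise on series in $x$, and we put $Y=\sum_{b\geq0}(\theta^by)\,x^b/b!$.
This series is divisible by $y$.

\begin{lemma}\label{lem:Psi}
Let $\Psi=\sum_{b\geq0}\Psi_b\,x^b/b!$ be determined by $\Psi_0=q\kappa$ and $\partial\Psi=T(Y\Psi)$.
Then $C=\langle\Psi\rangle$.
\end{lemma}
\begin{proof}
Write $C=\sum_bC_b\,x^b/b!$.
We prove $C_b=\langle\Psi_b\rangle$ by induction on $b$.
The permutations counted by $C_0$ have $R$ empty.
Theorem~\ref{thm:threshold}, \eqref{eq:all}, and \eqref{eq:basic} therefore give
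\[ C_0=q\sum_vF(\eps,v)\,t^{|v|}=q\langle Ty\rangle=\langle q\kappa\rangle. \]

Now consider $\pi\in\PP_n$ with $\pi_n=b+2$, and let $\ell=n-\pi_n$.
In Lemma~\ref{lem:split} we have
\[ K=I\cup\{b+1\}\cup\{b+1+j\mid j\in J\} \]
for some $I\subseteq[b]$ and $J\subseteq[\ell]$.
Let $i=|I|$.
The permutation $\rho$ is an arbitrary element of $\PP$ with length $i+1+|J|$ and last entry $i+1$.
By the inductive hypothesis, the total weight of these $\rho$ is $\sum_s\Lambda_s(\Psi_i)$, summed over $s\in\{\la,\lo\}^{|J|}$.
The total weight of the permitted $\sigma$ is $\sum F(wv',v'')$, summed over all words with
\[ |w|=b-i,\qquad |v'|=\max J-|J|,\qquad |v''|=\ell-\max J. \]
Choosing $(J,s,v',v'')$ is the same as choosing a word $v$ of length $\ell$ and a set $J$ admissible for it, with $(s,v',v'')=(v_J,v'_J,v''_J)$.
Hence Theorem~\ref{thm:threshold} and Lemma~\ref{lem:product} give
\[ C_{b+1}=\sum_{i=0}^b\binom bi\sum_{|w|=b-i}\ \sum_v\Lambda_v(\Psi_i\cdot D_w1)\,t^{|v|}. \]
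By \eqref{eq:all} and \eqref{eq:lower}, this equals
\[ \Big\langle T\sum_{i=0}^b\binom bi\Psi_i\,\theta^{b-i}y\Big\rangle=\langle\Psi_{b+1}\rangle.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:C}
The series $C$ satisfies \eqref{eq:ode}.
\end{lemma}
\begin{proof}
The map $\exp(x\theta)$ is a ring homomorphism that commutes with $\theta$ and sends $y$ to $Y$.
Applying it to $(1-y)\theta y=y(1+py)$ gives $(1-Y)\theta Y=Y(1+pY)$.
We also have $\partial Y=\theta Y$, and $T(fg)=(Tf)g+f\theta g$ whenever $f$ is divisible by $y$.
Taking $f=Y\Psi$ and $g=Y^k$, we find for $k\geq0$ that
\begin{align*}
\partial(Y^k\Psi)&=\Psi\,\theta(Y^k)+Y^kT(Y\Psi)\\
&=(1-Y)\Psi\,\theta(Y^k)+T(Y^{k+1}\Psi)\\
&=kY^k(1+pY)\Psi+T(Y^{k+1}\Psi).
\end{align*}
Let $\lambda=1/t$ and $\mu_k=\exp(-kx)\langle Y^k\Psi\rangle$, so that $\mu_0=C$ by Lemma~\ref{lem:Psi}.
Let $\xi=\exp(x)-1$, so that $\partial_\xi=\exp(-x)\partial$.
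By \eqref{eq:shift}, the last display becomes $\partial_\xi\mu_k=(\lambda+kp)\mu_{k+1}$.
Taylor's formula in $\xi$ now gives
\[ C=\sum_{k\geq0}\gamma_k\frac{\xi^k}{k!},\qquad\text{where}\quad \gamma_k=q\langle y^k\kappa\rangle\prod_{i=0}^{k-1}(\lambda+ip). \]

Next, take $f=y^{k+1}(1+py)=(y^{k+1}-y^{k+2})\kappa$.
Then
\[ Tf=\frac fy+\theta f+pf=\big(y^k+(k+p)y^{k+1}+(k+1)p\,y^{k+2}\big)\kappa, \]
so \eqref{eq:shift} reads
\[ \big(\lambda+(k+1)p\big)\langle y^{k+2}\kappa\rangle=(\lambda-k-p)\langle y^{k+1}\kappa\rangle-\langle y^k\kappa\rangle. \]
Multiplying by $q\prod_{i=0}^k(\lambda+ip)$ gives $\gamma_{k+2}=(\lambda-k-p)\gamma_{k+1}-(\lambda+kp)\gamma_k$, or equivalently
\[ (\lambda-k)(\gamma_{k+1}-\gamma_k)-(\gamma_{k+2}-\gamma_{k+1})=q(\gamma_{k+1}+k\gamma_k). \]
Since $\partial=(1+\xi)\partial_\xi$, the two sides are the coefficients of $\xi^k/k!$ in $(\lambda-\partial)(\partial_\xi C-C)$ and in $q\,\partial C$.
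Therefore
\[ (1-t\partial)\big(\exp(-x)\partial C-C\big)=qt\,\partial C, \]
and applying $\sum_{j\geq0}t^j\partial^j$ to both sides gives \eqref{eq:ode}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:last}]
In both $C$ and $E$, the objects of length $n$ give the terms of total degree $n-1$ in $x$ and $t$.
We show that these terms agree by induction on $n$.
Both constant terms equal $q$, so let $n\geq2$.

Equation \eqref{eq:ode} expresses the terms of degree $n-1$ that involve $x$ by means of terms of smaller degree.
These terms agree by Lemmas~\ref{lem:E} and~\ref{lem:C}.
The remaining term $t^{n-1}$ counts the permutations with $\pi_n=1$ and the inversion sequences with $e_n=n-1$.
In each family, deleting this last entry (and relabeling, for permutations) is a bijection onto the objects of length $n-1$, and it lowers the exponent of $q$ by one.
These coefficients therefore agree by the inductive hypothesis.
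\end{proof}

\section{Enumeration of permutations avoiding 23-1-4}\label{sec:enum}
For $k\geq1$, define
\[ P_k=\sum_{\substack{\pi\in\PP\\ \rmin(\pi)=k}}t^{|\pi|}z^{\lmin(\pi)}q^{\rmax(\pi)}r^{\asc(\pi)},\qquad S_k=\sum_{j\geq k}P_j. \]
The following recurrence determines the common distribution in \eqref{eq:LF}.

\begin{theorem}\label{thm:rec}
We have $P_1=zqt(1+S_1)$, and for $k\geq2$,
\[ P_k=rtP_{k-1}+(z+q+k-2)tP_k+q(z+k-1)tS_{k+1}. \]
\end{theorem}
\begin{proof}
Give the letters $\la$, $\lm$, and $\lo$ the weights $rt$, $zt$, and $t$, and let $\omega(v)$ be the product of the weights of the letters of $v$.
Theorem~\ref{thm:perm} says that $P_k=zqt\sum_v\omega(v)\Lambda_v(y^{k-1})$.
The empty word contributes $zqt$ if $k=1$, and nothing otherwise.
For the other words, separate the first letter and apply \eqref{eq:matrix} together with the values of $U_c1$ listed after it.
\end{proof}

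\begin{corollary}
Let $a_i=1+(r-q-z-i)t$ and $b_i=1+(q-1)(z+i)t$ for $i\geq0$.
Then
\[ \sum_{n\geq1}\sum_{\pi\in\PP_n}t^nz^{\lmin(\pi)}q^{\rmax(\pi)}r^{\asc(\pi)}
=\cfrac{zqt}{1-zqt-\cfrac{rt}{a_0-\cfrac{b_0rt}{a_1-\cfrac{b_1rt}{a_2-\cdots}}}}. \]
\end{corollary}
\begin{proof}
The left side is $S_1$.
The lowest power of $t$ in $S_k$ is $t^k$, so $S_k/S_{k-1}$ is a power series over $\Q(q,r,z)$ divisible by $t$.
Substituting $P_k=S_k-S_{k+1}$ in Theorem~\ref{thm:rec} gives
\[ S_1=\frac{zqt}{1-zqt-S_2/S_1},\qquad \frac{S_k}{S_{k-1}}=\frac{rt}{a_{k-2}-b_{k-2}S_{k+1}/S_k}\quad(k\geq2), \]
and the result follows by iteration.
\end{proof}

At $q=r=z=1$, the expansion begins $t+2t^2+6t^3+23t^4+105t^5$, in agreement with the powered Catalan numbers.

\begin{remark}
In Theorem~\ref{thm:main}, one cannot also replace $\rmin(\pi)$ by the set of values of the right-to-left minima and $\zero(e)$ by the set of positions of the zeros.
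Indeed, $\pi_n$ would then be distributed like the position of the last zero.
However, all $24$ inversion sequences of length $5$ whose last zero is in position $3$ avoid 110, whereas 24153 is one of the $24$ permutations ending in $3$ and contains 23-1-4.
\end{remark}

Our proofs are algebraic, and we leave open the problem of finding explicit bijections for Theorems~\ref{thm:main} and~\ref{thm:last}.

\end{document}
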